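\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
}

\begin{document}

\def\CP{\mathbb{C}{\rm P}}
\def\C{\mathbb C}
\def\HH{\mathcal H}

\title{Polyhedral K\"ahler metrics from plane quartics and cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that the dual curve of any smooth plane quartic is the singular set of a non-negatively curved polyhedral K\"ahler metric on $\CP^2$, and that the dual of any smooth cubic surface is the singular set of such a metric on $\CP^3$. We extend Thurston's complex hyperbolic structure on the space of shapes of polyhedra to polyhedral K\"ahler metrics on $\CP^n$. For the two new families it gives the ball quotients of Kond\=o and of Allcock, Carlson and Toledo. We also classify the polyhedral K\"ahler metrics on $\CP^2$ whose singular curve has only nodes and cusps.
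\end{abstract}

\section{Introduction and the main results}

This article constructs two families of flat cone metrics on projective spaces and identifies their moduli spaces. All polyhedral K\"ahler metrics below are non-negatively curved: their conical angles are less than $2\pi$.

\begin{theorem}\label{main}
\begin{enumerate}
\item For every smooth plane quartic, the dual plane carries a polyhedral K\"ahler metric with conical angle $\frac{3\pi}{2}$ along the dual curve and no other singularities.

\item For every smooth cubic surface, the dual projective space carries a polyhedral K\"ahler metric with conical angle $\frac{4\pi}{3}$ along the dual surface and no other singularities.

\item These metrics are unique up to scale. Near a general member of either family the translational part of the holonomy gives linear coordinates, in which the area of a line is a Hermitian form of signature $(1,6)$, respectively $(1,4)$. The resulting complex hyperbolic structures are the ball quotient structures of Kond\=o \cite{K} on the moduli space of quartics and of Allcock, Carlson and Toledo \cite{ACT} on the moduli space of cubic surfaces.
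\end{enumerate}
\end{theorem}

Thurston \cite{Th} realised the ball quotients of Deligne and Mostow \cite{DM} as spaces of shapes of polyhedral $2$-spheres. Theorem \ref{main} realises two other classical ball quotients as spaces of shapes of polyhedra of dimensions $4$ and $6$.

The metrics on $\CP^2$ are given by an explicit formula, which also works for singular quartics. A {\it weighted quartic} is a reduced plane quartic $F=F_1\cdots F_m$ together with weights $0<\mu_i<1$ on its components, such that $\sum\mu_i\deg F_i=3$ and the measure
$$\nu=|P(x,y)|^{-2}\,dA(x)\,dA(y),\qquad P=F_1^{\mu_1}\cdots F_m^{\mu_m},$$
has finite mass. Here $x,y$ are affine coordinates and $dA$ is Lebesgue measure on $\C$. Up to a constant factor, $\nu$ does not depend on the coordinates. A smooth quartic is a weighted quartic with $\mu=\frac34$.

\begin{theorem}\label{weighted}
For every weighted quartic, the formula
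\begin{equation}\label{formula}
g=\int_{\C}\frac{|x\,ds+dt|^2}{|P(x,sx+t)|^2}\,dA(x)
\end{equation}
defines a polyhedral K\"ahler metric on the projective plane of lines $y=sx+t$. Its singular set lies in the curve of lines that do not meet $F$ in four distinct points. The conical angle is $2\pi(\frac32-\mu_i)$ along the dual of a non-linear component $F_i$. It is $2\pi(2-\mu_i-\mu_j)$ along the line dual to a node whose branches have weights $\mu_i,\mu_j$.
\end{theorem}

The complex hyperbolic geometry in Theorem \ref{main} is an instance of a general fact. Let $g$ be a polyhedral K\"ahler metric on $\CP^n$ with singular set $D$, and let $V$ be the local system of parallel vector fields on $\CP^n\setminus D$. Denote by $\HH\subset H^1(\CP^n\setminus D,V)$ the subspace of classes that vanish near each point of $\CP^n$. The translational part of the holonomy of $g$ is a class $c(g)\in\HH$.

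\begin{theorem}\label{shapes}
For every polyhedral K\"ahler metric $g$ on $\CP^n$, the classes in $\HH$ close to $c(g)$ parametrise the nearby polyhedral metrics with the same singular set and the same linear holonomy. The area of the homology class of a line is a Hermitian form on $\HH$ of signature $(1,\dim\HH-1)$.
\end{theorem}

A precise version is given in Section \ref{sectionshapes}. Our last result is a converse to the first part of Theorem \ref{main}.

\begin{theorem}\label{cusps}
Suppose that the singular curve of a polyhedral K\"ahler metric on $\CP^2$ has only nodes and ordinary cusps. Then either the curve is dual to a smooth cubic and the conical angle is $\pi$, or it is dual to a smooth quartic and the metric is that of Theorem \ref{main}.
\end{theorem}

The first case is the classical flat orbifold $(E\times E)/S_3$, where $E$ is the cubic.

Polyhedral K\"ahler manifolds were introduced by Panov \cite{P1}. The earlier examples on $\CP^n$, $n\ge2$, that I know are obtained by finite coverings and quotients from three sources: flat tori, products of flat surfaces, and metrics singular along hyperplane arrangements. The last class was studied by Couwenberg, Heckman and Looijenga \cite{CHL} and characterised in \cite{P1} and \cite{dBP}.

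The starting point of this work is \cite{P2}. A line arrangement has {\it Hirzebruch property} if it has $3n$ lines, each containing $n+1$ intersection points. For $n\ge2$ it carries a polyhedral K\"ahler metric with the same angle $2\pi\frac{n-1}{n}$ along all its lines. Hirzebruch \cite{H} asked whether such arrangements always come from reflection groups, and in \cite{P2} the metric is used to prove this for real arrangements. Dual curves of quartics have degree $12$, so they are non-linear counterparts of the case $n=4$. They depend on six parameters and in general have no symmetry. Theorem \ref{weighted} also gives new examples for the classification problem posed at the end of \cite{P2}, see Section \ref{discussion}. Neither that problem nor Hirzebruch's question is settled here.

{\bf About the proof.} Formula (\ref{formula}) is the $L^2$ metric on a family of complex Lagrangian curves, as in \cite{Hit}, for the multivalued form $dx\wedge dy/P$. It is flat because the twisted cohomology of a line with four punctures, for our weights, consists entirely of holomorphic forms. It is also an average of lines, as in Crofton's formula, and this gives the estimates which show that it is polyhedral. For cubic surfaces the flat coordinates are abelian integrals on the Fano surface of the cyclic cubic threefold. Theorem \ref{shapes} combines Thurston's method with Hodge theory, and Theorem \ref{cusps} follows from two Gauss-Bonnet formulas.

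\section{Polyhedral K\"ahler metrics}

\begin{definition}\label{PK}
A {\it polyhedral K\"ahler metric} on $\CP^n$ with singular set an algebraic hypersurface $D$ is a length metric, inducing the usual topology, with the following properties.
\begin{itemize}
\item It admits a triangulation into Euclidean simplices.
\item On $\CP^n\setminus D$ it is a flat K\"ahler metric. We write $\Phi$ for its multivalued developing map to $\C^n$.
\item Near each point of a dense Zariski open subset of $D$ there are holomorphic coordinates in which $\Phi=(w_1,\dots,w_{n-1},t^\beta)$ with $0<\beta<1$. The {\it conical angle} there is $2\pi\beta$.
\end{itemize}
\end{definition}

To check the first property we use a theorem of Lebedeva and Petrunin \cite{LP}: a compact length space admits such a triangulation if each point has a neighbourhood isometric to a neighbourhood of the tip of a Euclidean cone.

\subsection{General properties}

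\begin{lemma}\label{general}
Let $g$ be a polyhedral K\"ahler metric on $\CP^n$ with angles $2\pi(1-a_i)$ along the components $D_i=\{f_i=0\}$ of $D$.
\begin{enumerate}
\item Locally $\det d\Phi$ is a holomorphic unit times $\prod f_i^{-a_i}$, and $\sum a_i\deg D_i=n+1$. The local model of Definition \ref{PK} holds at every smooth point of $D$.
\item The linear holonomy of $g$ is irreducible.
\item A holomorphic section of a flat unitary bundle on $\CP^n\setminus D$ is parallel if it is bounded near each smooth point of $D$.
\item The metric is determined up to scale by $D$ and the $a_i$.
\end{enumerate}
\end{lemma}

{\bf Proof.} 1) On a small ball, $\det d\Phi\cdot\prod f_i^{a_i}$ is holomorphic and non-zero outside a set of complex codimension two, so it is a unit. The degree of the canonical bundle gives the sum. Near a smooth point of $D=\{t=0\}$, Hartogs' theorem gives $\Phi=(u_1,\dots,u_{n-1},t^\beta u_n)$ with holomorphic $u_j$. The formula for the determinant shows that $u_n$ is a unit and that $u_1,\dots,u_{n-1},t$ are coordinates.

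2) A parallel splitting into subbundles of ranks $k$ and $n-k$ splits the K\"ahler form as $\omega_1+\omega_2$. These forms are constant on the simplices and agree on common faces, so they define classes in $H^2(\CP^n,\mathbb R)$. We have $[\omega_1]^n=0$ and $[\omega_1]^k[\omega_2]^{n-k}\ne0$, which is impossible.

3) The squared norm of the section is plurisubharmonic. It extends across the smooth part of $D$, and then across the remaining set of codimension two. Hence it is constant, and the section is parallel.

4) Given two such metrics, the identity of the tangent bundle is a holomorphic map between two flat unitary bundles. It is bounded in the local models, so it is parallel by 3). Now apply 2) and Schur's lemma.

\hfill $\square$

\subsection{A criterion in dimension two}

Denote the Fubini-Study metric by $g_{FS}$.

\begin{proposition}\label{criterion}
Let $g$ be a flat K\"ahler metric on the complement of a curve $D\subset\CP^2$. Suppose that for some $c,C>0$ and $0<\gamma<1$:
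\begin{enumerate}
\item[(a)] $g\ge c\,g_{FS}$;
\item[(b)] in every line not contained in $D$, a disc of Fubini-Study radius $\rho$ has $g$-area at most $C\rho^{2\gamma}$.
\end{enumerate}
Then $g$ extends to a polyhedral K\"ahler metric on $\CP^2$ whose singular set is a union of components of $D$.
\end{proposition}

{\bf Proof.} We work in bounded parts of affine charts.

{\it Step 1: lengths.} Let $L\not\subset D$ be a line. The function $|d\Phi|_L|^2$ is subharmonic on $L\setminus D$. So by (b) we have $|d\Phi|_L|=O(\rho^{\gamma-1})$ at distance $\rho$ from $L\cap D$, uniformly in $L$. Since $L\cap D$ has at most $\deg D$ points, a real segment of Euclidean length $\varepsilon$ in $L$ has $g$-length $O(\varepsilon^\gamma)$. Together with (a), this identifies the completion of $\CP^2\setminus D$ with $\CP^2$.

{\it Step 2: the local holonomy has a fixed point.} Let $p\in D$. Choose affine coordinates $(x,y)$ centred at $p$ such that $\{x=0\}$ is not tangent to $D$. In a suitable small bidisc $B$, the line $\{x=\varepsilon\}$ meets $D$ at points $y_j(\varepsilon)=O(\varepsilon)$, and the meridians around these points generate $\pi_1(B\setminus D)$.

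By the Puiseux expansions, the real line through $y_j(\varepsilon)/\varepsilon$ and $y_k(\varepsilon)/\varepsilon$ converges as $\varepsilon\to0^+$. So for a general $b\in\C$ and all small $\varepsilon>0$, the segments from $b_\varepsilon=(\varepsilon,b\varepsilon)$ to the points $(\varepsilon,y_j(\varepsilon))$ meet only at $b_\varepsilon$. They define generators of $\pi_1(B\setminus D)$ which do not change as the base point moves along the path $b_\varepsilon$.

By Step 1, $\Phi(b_\varepsilon)$ converges as $\varepsilon\to0$, and the holonomy of each generator moves $\Phi(b_\varepsilon)$ by $O(\varepsilon^\gamma)$. Hence the limit is fixed by the local holonomy. We take it as the origin of $\C^2$. Then $r=|\Phi|$ is single-valued on $B\setminus D$ and $1$-Lipschitz for $g$. It extends continuously to $B$, with $r(p)=0$.

{\it Step 3: smooth points of $D$.} Let $D=\{t=0\}$ in coordinates $(w,t)$ at $p$. After diagonalising the holonomy we have $\Phi=(t^{\alpha}u_1,t^{\beta}u_2)$ with $0\le\alpha\le\beta<1$. The $u_j$ are holomorphic because $r$ is bounded.

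If $\beta=0$, then $\Phi$ is a local biholomorphism by (a), and $g$ is smooth at $p$. Suppose $\beta>0$. Condition (a) for the vector $\partial_w$ gives $\alpha=0$ and $\partial_wu_1(p)\ne0$, so we may take $w=u_1$. Condition (a) for $\partial_t$ then gives $u_2(p)\ne0$. Replacing $t$ by $tu_2^{1/\beta}$ we get $\Phi=(w,t^\beta)$.

{\it Step 4: singular points of $D$.} The pull-back $e$ of the holomorphic Euler field of $\C^2$ is single-valued on $B\setminus D$. By Step 3 it extends holomorphically to $B\setminus\{p\}$, where it is tangent to the singular set of $g$ and has isolated zeros. By Hartogs' theorem it extends to $B$. Its zero set is analytic, so after shrinking $B$ we have $r>0$ on $\overline B\setminus\{p\}$.

The real flow of $e$ is the gradient flow of $r^2/2$, and it acts by homotheties. In negative time it preserves $\{r\le\varepsilon\}$ whenever $\varepsilon<\min_{\partial B}r$. Hence this set is a ball about the tip of a Euclidean cone. If $g$ is smooth on $B\setminus\{p\}$, it is also smooth at $p$, by Hartogs' theorem and (a). It remains to apply \cite{LP}.

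\hfill $\square$

\section{Weighted quartics}\label{sectionquartics}

Fix a weighted quartic. Let $D$ be the curve in the dual plane on which the discriminant of the restriction of $F$ to a line vanishes.

\begin{lemma}\label{flat}
Formula (\ref{formula}) defines a flat K\"ahler metric on the complement of $D$.
\end{lemma}

{\bf Proof.} Each point $z$ of the original plane defines a line $z^\vee$ in the dual plane. By Fubini's theorem, the $(1,1)$-form of $g$ is the average of the corresponding currents of integration:
\begin{equation}\label{crofton}
\omega_g=\int[z^\vee]\,d\nu(z).
\end{equation}
So $g$ depends only on $\nu$, and we may compute in any affine coordinates.

Let $\ell\notin D$, and choose coordinates in which the four points of $\ell\cap F$ are finite. On $\ell$ the function $P$ grows like $x^3$, so the multivalued forms $dx/P$ and $x\,dx/P$ are regular at infinity. They are square integrable because $\mu_i<1$. They take values in a unitary rank one local system on $\ell\setminus F$ with non-trivial monodromy around all four punctures. Let $V_\ell$ be its first cohomology.

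We use the following facts from \cite[\S2]{DM}. The space $V_\ell$ has dimension $4-2=2$ and carries a Hermitian intersection form, which is topological. On the class of a square integrable holomorphic form it equals the squared $L^2$ norm. It follows that our two forms are a basis of $V_\ell$, and that the intersection form is positive definite.

Choose a basis $\gamma_1,\gamma_2$ of compact twisted cycles in the $x$-plane. They can be kept fixed for all lines close to $\ell$. Put
$$\theta_j=\int_{\gamma_j}\frac{(x\,ds+dt)\,dx}{P(x,sx+t)},\qquad j=1,2.$$
These are pointwise independent holomorphic $1$-forms in $(s,t)$, and $g=\sum h_{jk}\theta_j\overline{\theta}_k$ for a constant positive Hermitian matrix $(h_{jk})$. They are closed, since $\partial_s=x\,\partial_t$ on any function of $x$ and $sx+t$. Their primitives are flat coordinates for $g$.

\hfill $\square$

{\bf Proof of Theorem \ref{weighted}.} We check the conditions of Proposition \ref{criterion}. Since $P$ has homogeneous degree $3$, the density of $\nu$ with respect to the Fubini-Study volume is bounded below. So (\ref{crofton}) gives (a).

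The density is integrable. On a log resolution this is a system of strict inequalities on the exponents, so the density belongs to $L^q$ for some $q>1$. The $g$-area of a disc in a line of the dual plane is the $\nu$-measure of the union of the lines which the disc parametrises. For a disc of radius $\rho$ this union has Fubini-Study volume $O(\rho^2)$. H\"older's inequality gives (b) with $\gamma=1-1/q$. Hence $g$ is polyhedral K\"ahler.

We now find the angles. The weights of the four points on a general line add up to $3$, so any two of them add up to more than $1$. As a line approaches a simple tangent of $F_i$, or a general line through a node, the coefficient of $|dt|^2$ in $g$ is therefore comparable to
$$\int_{|x|<1}\frac{dA(x)}{|x^2-t|^{2\mu_i}}\asymp|t|^{1-2\mu_i},\quad\mbox{or to}\quad
\int_{|x|<1}\frac{dA(x)}{|x|^{2\mu_i}|x-t|^{2\mu_j}}\asymp|t|^{2-2\mu_i-2\mu_j}.$$
In the local model it is comparable to $|t|^{2\beta-2}$. This gives the stated values of $\beta$.

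\hfill $\square$

For a smooth quartic we have $\beta=\frac32-\frac34=\frac34$, which proves part 1 of Theorem \ref{main}. In this case the holonomy is finite, since it is unitary and preserves a $\mathbb Z[i]$-lattice in $V_\ell$.

\section{Cubic surfaces}\label{sectioncubics}

Let $S=\{F=0\}\subset\CP^3$ be a smooth cubic surface. Its dual surface $D$ is irreducible of degree $12$. As in \cite{ACT}, consider the smooth cubic threefold $W=\{w^3=F\}\subset\CP^4$ and its automorphism $\sigma:w\mapsto\zeta w$, where $\zeta=e^{2\pi i/3}$.

By Clemens and Griffiths \cite{CG}, the lines on $W$ form a smooth projective surface $Z$, and the Abel-Jacobi map identifies the Albanese variety of $Z$ with the intermediate Jacobian of $W$. In particular, rationally equivalent sums of lines have the same image in the Albanese variety.

\subsection{The flat metric}

We first write down a $1$-form on $Z$. Let $l\subset W$ be a line other than the $27$ lines in $\{w=0\}$. It is spanned by vectors $(p,0)$ and $(v,1)$ with $p,v\in\C^4$ and $F(p+sv)=s^3$. Thus $[p]\in S$ and $v\in\ker dF_p$. Let $\tau_p$ be the volume form on $\ker dF_p$ obtained by dividing the volume form of $\C^4$ by $dF_p$, and put
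$$\eta=\tau_p(p,v,dp).$$
This expression does not change when $p$ is rescaled or a multiple of $p$ is added to $v$. So $\eta$ is a holomorphic $1$-form on $Z$ minus $27$ points. It extends to $Z$ and is therefore closed. We have $\sigma^*\eta=\zeta^{-1}\eta$.

For a plane $H\subset\CP^3$ let $\Sigma_H\subset W$ be the cubic surface lying over $H$. It is smooth when $H\notin D$. In that case let $V_H$ be the $\zeta^{-1}$-eigenspace of $\sigma^*$ in
$$H^2(\Sigma_H,\C)={\rm Hom}({\rm Pic}\,\Sigma_H,\C).$$
Since $\Sigma_H/\sigma$ is a plane, this seven-dimensional space is $\C\oplus V_H\oplus\overline V_H$, where $\C$ is spanned by the hyperplane class. So $V_H$ has dimension three, and minus the intersection form is positive definite on it. The spaces $V_H$ form a unitary local system $V$. Its monodromy group is the finite group $G$ that permutes the $27$ lines of $\Sigma_H$.

Each line of $\Sigma_H$ depends holomorphically on $H$, and so defines a local map $l$ from the dual space to $Z$. Put $\theta_l=l^*\eta$. By the statement about the Albanese variety, $l\mapsto\theta_l$ extends to a homomorphism on ${\rm Pic}\,\Sigma_H$. We obtain a closed holomorphic $1$-form $\theta$ with values in $V$.

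\begin{lemma}\label{coframe}
For $H\notin D$, the form $\theta$ is an isomorphism from the tangent space at $H$ to $V_H$.
\end{lemma}

{\bf Proof.} The $27$ lines of $\Sigma_H$ lie over the nine inflection tangents of the cubic curve $H\cap S$. The corresponding points $[p]$ are the nine inflection points.

Let $H=\{h=0\}$, and deform $h$ to $h+\varepsilon\dot h$. Then $h(\dot p)=-\dot h(p)$. The vectors $p$ and $v$ span $\ker h\cap\ker dF_p$, so $\theta_l(\dot h)=\tau_p(p,v,\dot p)$ is a non-zero multiple of $\dot h(p)$. The inflection points span $H$. Hence $\theta(\dot h)=0$ only if $\dot h$ is proportional to $h$.

\hfill $\square$

Thus $g=|\theta|^2$ is a flat K\"ahler metric outside $D$, with developing map $\Phi=\int\theta$.

\subsection{Proof of part 2 of Theorem \ref{main}}

Let $Y$ be the normal Galois cover of the dual space, with group $G$, on which the $27$ lines become single-valued. Choose a resolution $\widetilde Y\to Y$ on which the $27$ maps to $Z$ are morphisms. Then $\theta$ is a holomorphic $\C^3$-valued form on $\widetilde Y$. Since $\CP^3$ has no holomorphic $1$-forms, $G$ is non-trivial. The meridians of $D$ are conjugate and generate the fundamental group, so each has non-trivial image in $G$.

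{\it Step 1: $\Phi$ is locally holomorphic on $Y$.} Each surface $\Sigma_H$ is a hyperplane section of a smooth cubic threefold, so it has isolated singularities. They lie in $\{w=0\}$. A cubic surface with isolated singularities either contains finitely many lines, or is a cone with all its lines passing through the vertex. In the second case $[p]$ is the vertex for all these lines, so $\eta$ vanishes on the curve which they form in $Z$.

It follows that $\theta$ restricts to zero on each fibre of $\widetilde Y\to Y$. So it has a primitive in a neighbourhood of the fibre, and this primitive descends to the normal variety $Y$.

{\it Step 2: $\Phi$ has discrete fibres.} The local potentials $|\Phi|^2$ define a $G$-invariant class $[\omega_g]\in H^2(Y,\mathbb R)$. It is therefore a multiple of the pull-back of the hyperplane class, and the multiple is positive. This pull-back is ample, so $\int_T\omega_g^{\dim T}>0$ for every irreducible subvariety $T\subset Y$. Hence $\Phi$ is an immersion on a dense Zariski open subset of each $T$. By induction on dimension, $Y$ is a finite union of smooth strata on which $\Phi$ is an immersion.

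{\it Step 3: conical neighbourhoods.} Let $y\in Y$. By Step 2, $\Phi$ is a finite map from a neighbourhood $U$ of $y$ onto a ball centred at $\Phi(y)$, and we may assume that $y$ is the only preimage of the centre. By Lemma \ref{coframe} this map is unramified outside the preimage of $D$.

Each branch of that preimage is fixed pointwise by a non-trivial element of $G$. Along the branch, $\theta$ takes values in the fixed subspace of this element. So the branch is mapped into an affine hyperplane through $\Phi(y)$.

Thus $U$ is a normal finite cover of a ball, branched only over a central hyperplane arrangement. Subdivide the ball into simplicial cones compatible with the arrangement and lift them to $U$. We see that $U$, with the pulled back metric, is a ball about the tip of a Euclidean cone. The same is true for its quotient by the stabiliser of $y$. By \cite{LP}, $g$ extends to a polyhedral metric on the dual space.

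{\it Step 4: the angle.} By Steps 2 and 3 the holonomy of a meridian fixes a hyperplane, and $\Phi$ is an immersion along $D$ at a general point. So at a general point $\Phi=(w_1,w_2,t^\beta)$ in suitable coordinates, for some $\beta>0$. The multivalued volume form $\det d\Phi$ has order $\beta-1$ along $D$ and no other zeros or poles. Hence $12(\beta-1)=-4$, and $\beta=\frac23$.

\hfill $\square$

\section{Shapes of polyhedral K\"ahler metrics}\label{sectionshapes}

\subsection{Proof of Theorem \ref{shapes}}

Let $g$ be a polyhedral K\"ahler metric on $\CP^n$. Put $\Gamma=\pi_1(\CP^n\setminus D)$, and let $\rho:\Gamma\to{\rm U}(n)$ be the linear holonomy. Fix a triangulation into Euclidean simplices. The completion $K$ of the universal cover of $\CP^n\setminus D$ is a simplicial complex. The group $\Gamma$ acts on $K$, and the stabilisers are the images of the local fundamental groups.

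Let $\mathcal Z$ be the finite-dimensional complex vector space of maps $f:K\to\C^n$ that are affine on each simplex and satisfy
$$f(\gamma x)=\rho(\gamma)f(x)+b_f(\gamma)$$
for some cocycle $b_f$. A cocycle has its class in $\HH$ exactly when every stabiliser has a fixed point for the corresponding affine action. So $f\mapsto[b_f]$ is a linear surjection $\mathcal Z\to\HH$.

The developing map $\Phi$ belongs to $\mathcal Z$. Any $f$ close to $\Phi$ induces a polyhedral metric $g_f$ with the same singular set, angles and linear holonomy. Every metric with these properties that is obtained by slightly changing the edge lengths arises in this way. These are the nearby metrics of Theorem \ref{shapes}. Its first assertion is the surjectivity above together with the following lemma.

\begin{lemma}
If $f,f'\in\mathcal Z$ are close to $\Phi$ and have the same class in $\HH$, then $g_f$ and $g_{f'}$ are isometric by a homeomorphism close to the identity.
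\end{lemma}

{\bf Proof.} After a translation, $b_f=b_{f'}$. Changing one vertex at a time, we may assume that $f$ and $f'$ differ on the orbit of a single vertex $v$. The vector $f'(v)-f(v)$ is fixed by the linear holonomy of the star of $v$. So it defines a parallel vector field on the regular part of this star.

The field is tangent to the singular faces of codimension two. Hence its trajectories can hit $D$ only in faces of higher codimension, and such trajectories fill a set of codimension at least two. The flow therefore extends by continuity to a local flow of isometries of the open star.

Move each point $x$ along this flow for a time equal to the barycentric coordinate of $x$ with respect to $v$. Since the field is small, this map preserves the star and is monotone on trajectories. It is a homeomorphism, and it pulls $f$ back to $f'$.

\hfill $\square$

For $f\in\mathcal Z$, the pull-back of the K\"ahler form of $\C^n$ descends to a closed simplexwise constant form on $\CP^n$. Let $A(f)$ be its value on the class of a line. This is a Hermitian form in $f$. If $b_f=b_{f'}$, the linear homotopy from $f$ to $f'$ is equivariant, and so $A(f)=A(f')$. Thus $A$ is a Hermitian form on $\HH$, and $A(c(g))>0$ is the area of a line.

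\begin{proposition}\label{signature}
The form $A$ has signature $(1,\dim\HH-1)$.
\end{proposition}

{\bf Proof.} Let $j:\CP^n\setminus D\to X$ be a normal crossing compactification, obtained by blowing up over the singular locus of $D$. Then $\HH\subset H^1(X,j_*V)$. We use the Hodge decomposition for unitary local systems \cite{Ti}. It says that each class in $H^1(X,j_*V)$ is uniquely a sum $\alpha'+\alpha''$, where $\alpha'$ and $\overline{\alpha''}$ are closed holomorphic $1$-forms with values in $V$ and $\overline V$, whose primitives are locally bounded on $X$.

By Stokes' theorem, $A(\alpha'+\alpha'')$ is the difference of the squared $L^2$ norms of $\alpha'$ and $\alpha''$ on a general line. So $A$ is negative definite on the classes with $\alpha'=0$. It remains to show that $\alpha'$ is always a constant multiple of $d\Phi$.

Regard $\alpha'$ as a holomorphic endomorphism of the flat tangent bundle. Near a smooth point of $D$ we have $\Phi=(w_1,\dots,w_{n-1},t^\beta)$ and
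$$\alpha'=d(u_1,\dots,u_{n-1},t^\beta u_n)$$
with holomorphic $u_k$. The fields $\partial_{w_k}$ and $\beta^{-1}t^{1-\beta}\partial_t$ form a unitary frame. Since $\beta<1$, the endomorphism is bounded in this frame. By Lemma \ref{general} it is parallel, and hence scalar.

\hfill $\square$

Multiplying $f$ by a complex number only rescales $g_f$. So the nearby metrics, marked and taken up to scale, form an open subset of the complex hyperbolic space $\{A>0\}\subset\mathbb P(\HH)$.

\subsection{Proof of part 3 of Theorem \ref{main}}

Uniqueness is Lemma \ref{general} 4). By biduality, two of our metrics are holomorphically isometric up to scale exactly when the quartics, or the cubic surfaces, are projectively equivalent.

For a quartic, let $n=2$, let $W$ be the K3 surface $\{w^4=F\}$, and let $\varpi\in H^2(W,\C)$ be the class of $dx\wedge dy/w^3$. For a cubic surface, let $n=3$, let $W$ be the threefold of Section \ref{sectioncubics}, and let $\varpi\in H^3(W,\C)\cong H^1(Z,\C)$ be the class of $\eta$. Since $\sigma^*\eta=\zeta^{-1}\eta$, the latter class spans the one-dimensional eigenspace of $\sigma^*$ in $H^{2,1}(W)$.

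In both cases let $\Pi\subset H^n(W,\C)$ be the eigenspace of the covering group that contains $\varpi$. By \cite{K} and \cite{ACT}, the suitably normalised intersection form on $\Pi$ has signature $(1,6)$, respectively $(1,4)$. The monodromy acts on the corresponding ball as an arithmetic lattice. The period map $F\mapsto[\varpi]$ embeds the moduli space as a Zariski open subset of the ball quotient. In particular, the monodromy on $\Pi$ is irreducible, and locally the vectors $\varpi$ fill an open subset of $\Pi$.

Let $\mathcal U$ be a dense Zariski open set of equations $F$ over which the pairs $(\CP^n,D)$ form a topologically locally trivial family. The following proposition completes the proof.

\begin{proposition}
Over $\mathcal U$ there is an isomorphism of local systems $\Pi\to\HH$ that sends $\varpi$ to $c(g)$ and identifies $A$ with a positive multiple of the intersection form.
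\end{proposition}

{\bf Proof.} The linear holonomy $\rho$ is finite, so $c(g)$ is determined by the integrals of $d\Phi$ over loops in $\ker\rho$. For a cubic surface these are periods of $\eta$ over loops in $Z$. For a quartic they are integrals of $dx\wedge dy/w^3$ over tubes in $W$ swept out by the cycles $\gamma_j$. Such a tube closes up after adding a chain in the curve lying over the base line, and the $2$-form vanishes on this curve.

So in both cases $c(g)$ is a linear function of $\varpi$ with locally constant coefficients. Since the vectors $\varpi$ fill an open set, this defines a map of local systems $\Pi\to\HH$. The pull-back of $A$ is monodromy invariant and positive on $\varpi$. By irreducibility it is a positive multiple of the intersection form. In particular, the map is injective.

It remains to prove that $\dim\HH\le\dim\Pi$. Let $I$ be the variety of pairs consisting of a point of $W$ and a hyperplane through its image in $\CP^n$. This is a projective bundle over $W$. The covering group acts trivially on $H^k(W)$ for $k\ne n$, so the eigenspace of $H^n(I,\C)$ with the character of $\varpi$ is $\Pi$.

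Now project $I$ to the dual space. Outside $D$, the local system $V$ is the same eigenspace in the $(n-1)$-st cohomology of the fibres. By the decomposition theorem \cite{BBD}, the intersection cohomology $IH^1(\CP^n,V)$ is isomorphic to a summand of $\Pi$. Finally, $\HH$ is the first cohomology of the direct image of $V$ on $\CP^n$. This direct image is the lowest cohomology sheaf of the intersection complex, so $\HH$ injects into $IH^1(\CP^n,V)$.

\hfill $\square$

\section{Proof of Theorem \ref{cusps}}

Let $g$ be a polyhedral K\"ahler metric on $\CP^2$ whose singular curve $D$ has only nodes and ordinary cusps.

\begin{lemma}
The curve $D$ is irreducible.
\end{lemma}

{\bf Proof.} Otherwise $D$ is a union of two curves meeting transversally. Remove a general line from $\CP^2$. By a theorem of Oka and Sakamoto \cite{OS}, the fundamental group of the complement of $D$ in $\C^2$ is the product of the groups of the two curves. So the linear holonomy is generated by two commuting subgroups, each containing a non-trivial complex reflection. These two reflections have the same pair of eigenlines, and both subgroups preserve each eigenline. This contradicts Lemma \ref{general} 2).

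\hfill $\square$

Let $d$ be the degree of $D$. By Lemma \ref{general} 1) the conical angle is $2\pi(1-a)$ with $a=3/d$, so $d\ge4$. The {\it density} at a point is the volume of the unit sphere of its tangent cone divided by $2\pi^2$. The curve $D$ is flat in the induced metric away from its singular points.

\begin{lemma}\label{local}
At a node the density is $(1-a)^2$, and each branch of $D$ has conical angle $2\pi(1-a)$. At a cusp the density is $(5-6a)^2/24$, and $D$ has conical angle $\pi(5-6a)$.
\end{lemma}

{\bf Proof.} This is a case of the local theory of \cite{P1}; we include the computation. The Euler field of the cone is holomorphic, and its imaginary part acts by isometries. So it is linear in suitable coordinates $(x,y)$, with positive weights $\lambda_1,\lambda_2$. The components of $\Phi$ have weight $1$, and the flat volume form has weight $2$.

At a node we can take $D=\{xy=0\}$. Lemma \ref{general} 1) gives $(1-a)(\lambda_1+\lambda_2)=2$. The holonomies of the two meridians are commuting reflections. If they had the same mirror, one component of $\Phi$ would be divisible by $(xy)^{1-a}$, which has weight $2$. So the mirrors are orthogonal, and $\Phi=(x^{1-a}u_1,y^{1-a}u_2)$ with holomorphic $u_j$. Comparing weights, we see that the $u_j$ are constant. Thus the cone is a product of two plane cones.

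At a cusp we can take $D=\{y^2=x^3\}$, with weights $(2\lambda,3\lambda)$. Lemma \ref{general} 1) gives $\lambda(5-6a)=2$. The imaginary part of the Euler field generates a circle action. Its regular orbits on the unit sphere have length $2\pi/\lambda=\pi(5-6a)$, and one of them is the link of $D$. The quotient is a sphere of curvature $4$ with conical angles $\pi$, $\frac{2\pi}3$ and $2\pi(1-a)$. Its area is $\frac{\pi}{12}(5-6a)$. Multiplying by the length of the orbits gives the density.

\hfill $\square$

{\bf Proof of Theorem \ref{cusps}.} Let $D$ have $\delta$ nodes and $\kappa$ cusps. Its normalisation has Euler characteristic $2\delta+2\kappa-d(d-3)$, so the Gauss-Bonnet formula gives
\begin{equation}\label{GB1}
2a\delta+\left(3a-\tfrac32\right)\kappa=2\delta+2\kappa-d(d-3).
\end{equation}

By the Brianchon-Gram relation, the alternating sum of the solid angles of a Euclidean simplex at all its faces is zero. Sum this over a triangulation of $\CP^2$. We find that the Euler characteristics of the strata, weighted by their densities, add up to zero. The smooth part of $D$ has Euler characteristic $\kappa-d(d-3)$ and density $1-a$. Hence
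\begin{equation}\label{GB2}
3-a\bigl(\kappa-d(d-3)\bigr)-(2a-a^2)\delta-\Bigl(1-\frac{(5-6a)^2}{24}\Bigr)\kappa=0.
\end{equation}

With $a=3/d$, equations (\ref{GB1}) and (\ref{GB2}) are equivalent to
$$4(d-3)\delta+(7d-18)\kappa=2d^2(d-3),\qquad 216\delta+(324-d^2)\kappa=72d^2.$$
Eliminating $\delta$, we get
$$\kappa=36-\frac{1944}{d^2-3d+54}.$$
Going through the divisors of $1944=2^3\cdot3^5$ leaves five values of $d\ge4$:
$$\begin{array}{c|ccccc}
d&6&9&12&18&45\\ \hline
\kappa&9&18&24&30&35\\
\delta&0&27/4&28&108&7605/8
\end{array}$$
The values $9$ and $45$ are impossible because $\delta$ is an integer. For $d=18$ the genus of $D$ would be $-2$.

For $d=6$ and $d=12$ the genus is $1$ and $3$, and the class $d(d-1)-2\delta-3\kappa$ is $3$ and $4$. So the dual curve is a smooth cubic or a smooth quartic, and $a$ is $\frac12$ or $\frac14$. The metric is determined by Lemma \ref{general} 4).

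\hfill $\square$

\section{Discussion}\label{discussion}

{\bf Reflection groups.} The linear holonomy groups in Theorem \ref{main} are finite and irreducible. They are generated by complex reflections of order $4$ in dimension two and of order $3$ in dimension three. By the Shephard-Todd classification they are $G_8$ and $G_{25}$, of orders $96$ and $648$. So reflection groups appear here as holonomy groups, although a general metric in either family has no symmetries.

{\bf Maximally real metrics.} In \cite{P2} a polyhedral K\"ahler metric on $\CP^2$ is called maximally real if it is invariant under complex conjugation and all singular points of its singular curve are real. That paper asks for a classification. For line arrangements the problem was related to $\vee$-systems in \cite{dBPV}, and a finiteness theorem was obtained in \cite{dBV}. Theorem \ref{weighted} shows that the full answer must contain continuous families with cuspidal components.

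\begin{corollary}
Take a real cuspidal cubic with weight $\mu\in(\frac23,\frac56)$, and a real line with weight $3-3\mu$ that meets it in three distinct real points. Then the metric (\ref{formula}) is maximally real.
\end{corollary}

{\bf Proof.} The measure $\nu$ is finite because both weights are less than $1$ and $\mu<\frac56$. The metric is invariant under conjugation. Its singular set lies in the union of the dual cuspidal cubic and four real lines. Each of these lines meets that cubic with multiplicity at least two at a real point. So all the intersection points are real, and so is the cusp.

\hfill $\square$

{\bf Other ball quotients.} The two families of Theorem \ref{main} have finite holonomy and give arithmetic lattices. For reducible quartics the angles in Theorem \ref{weighted} vary continuously, as they do for polyhedral spheres, where some choices of angles give non-arithmetic lattices \cite{DM}, \cite{Th}. Theorem \ref{shapes} applies in every dimension, which suggests the following problem.

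\begin{problem}
Find all families of polyhedral K\"ahler metrics on $\CP^n$ whose space of shapes completes to a ball quotient. Do they give new non-arithmetic lattices?
\end{problem}

\begin{thebibliography}{dBPV}

\bibitem[ACT]{ACT} D. Allcock, J. Carlson, D. Toledo. The complex hyperbolic geometry of the moduli space of cubic surfaces. J. Algebraic Geom. 11 (2002), 659--724.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne. Faisceaux pervers. Ast\'erisque 100 (1982).

\bibitem[dBP]{dBP} M. de Borbon, D. Panov. Polyhedral K\"ahler metrics on $\mathbb{CP}^n$. arXiv:2510.17447.

\bibitem[dBPV]{dBPV} M. de Borbon, D. Panov, A. P. Veselov. Euclidean $\vee$-systems and real PK arrangements. arXiv:2607.04859.

\bibitem[dBV]{dBV} M. de Borbon, A. P. Veselov. Finiteness theorem for the irreducible real $\vee$-systems. arXiv:2612.24131.

\bibitem[CG]{CG} H. Clemens, P. Griffiths. The intermediate Jacobian of the cubic threefold. Ann. of Math. 95 (1972), 281--356.

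\bibitem[CHL]{CHL} W. Couwenberg, G. Heckman, E. Looijenga. Geometric structures on the complement of a projective arrangement. Publ. Math. IH\'ES 101 (2005), 69--161.

\bibitem[DM]{DM} P. Deligne, G. D. Mostow. Monodromy of hypergeometric functions and non-lattice integral monodromy. Publ. Math. IH\'ES 63 (1986), 5--89.

\bibitem[H]{H} F. Hirzebruch. Algebraic surfaces with extreme Chern numbers. Russian Math. Surveys 40 (1985), 135--145.

\bibitem[Hit]{Hit} N. Hitchin. The moduli space of complex Lagrangian submanifolds. Asian J. Math. 3 (1999), 77--91.

\bibitem[K]{K} S. Kond\=o. A complex hyperbolic structure for the moduli space of curves of genus three. J. Reine Angew. Math. 525 (2000), 219--232.

\bibitem[LP]{LP} N. Lebedeva, A. Petrunin. Local characterization of polyhedral spaces. Geom. Dedicata 179 (2015), 161--168.

\bibitem[OS]{OS} M. Oka, K. Sakamoto. Product theorem of the fundamental group of a reducible curve. J. Math. Soc. Japan 30 (1978), 599--602.

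\bibitem[P1]{P1} D. Panov. Polyhedral K\"ahler manifolds. Geom. Topol. 13 (2009), 2205--2252.

\bibitem[P2]{P2} D. Panov. Real line arrangements with the Hirzebruch property. Geom. Topol. 22 (2018), 2697--2711.

\bibitem[Th]{Th} W. P. Thurston. Shapes of polyhedra and triangulations of the sphere. Geom. Topol. Monogr. 1 (1998), 511--549.

\bibitem[Ti]{Ti} K. Timmerscheidt. Mixed Hodge theory for unitary local systems. J. Reine Angew. Math. 379 (1987), 152--171.

\end{thebibliography}
\end{document}
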